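# Gluing contact instantons with nonzero charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oh's gluing theory for contact instantons treats Legendrian strips and closed necks of vanishing charge. We remove the vanishing-charge hypothesis. Near a broken instanton of any genus, with Legendrian boundary and any number of necks, we construct a finite-dimensional chart for a full neighbourhood in the moduli space, with exponential estimates. No transversality is assumed. A closed neck may carry any charge over a nondegenerate Reeb orbit, or be a spiral of zero action over a hyperbolic orbit. In these two cases the gluing parameters form, respectively, logarithmic spirals and a sequence of circles.

## 1. Introduction

Let $(M^{2n+1},\lambda)$ be a contact manifold with Reeb field $R$. Let $\pi:TM\to\xi=\ker\lambda$ be the projection along $R$, and let $J$ be a $d\lambda$-compatible complex structure on $\xi$. Let $\Lambda$ be a closed Legendrian submanifold, possibly empty or disconnected. A *contact instanton* is a map $w:(\Sigma,\partial\Sigma)\to(M,\Lambda)$ from a Riemann surface $(\Sigma,j)$ with
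$$\Upsilon_j(w):=\big(\pi\,dw+J\pi\,dw\circ j,\ \ d(w^*\lambda\circ j)\big)=0 .$$
Its energy is $\int w^*d\lambda\ge0$. On a cylinder with coordinate $s+it$, $t\in S^1=\mathbb R/\mathbb Z$, the *charge* $Q=\int\lambda(\partial_sw)\,dt$ is independent of $s$. (Oh uses the opposite sign.) The *action* $T$ of an end is the limit of $\int\lambda(\partial_tw)\,dt$.

**Previous results.**

- Oh and Wang proved that an end with finite energy and bounded gradient converges *along subsequences* to a spiral over a Reeb trajectory [OW1]. They proved exponential convergence when $Q=0$ [OW2].
- Oh developed the Fredholm theory for $Q=0$ [O2]. Oh and Savelyev treated energy, linearization and index for integral charge classes [OS].
- Oh [O1] developed gluing for transversally cut out instantons, for Legendrian strips and for closed necks with $Q=0$. For holomorphic curves in symplectizations, where $w^*\lambda\circ j$ is exact, see also Pardon [P].
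- Von Bergmann [B] and Doicu and Fuchs [DF] described limits of necks of length $L\to\infty$ with $QL$ bounded. This bound forces the limiting charge to vanish.

To my knowledge there is no earlier gluing theorem at a neck with $Q\ne0$. Spiraling, in particular with $T=0$, is singled out as the obstacle to the closed-string theory in [OK, Remark 8.7].

**What is new.** Theorem 1 gives exponential convergence for charged ends. Theorem 2, the main result, glues at charged necks and proves that every nearby instanton is obtained exactly once. Corollary 3 shows that charge is needed even near uncharged configurations: realizing a general twist angle requires a charge of order $1/L$.

Nonzero charge causes two difficulties. First, the operator on a neck is no longer $\partial_s$ plus a fixed self-adjoint operator. We invert it using the classical energy identity and the flat connection defined by the linearized Reeb flow. Second, changing the charge by $q$ moves the far end of the neck by $qL$, which need not be small. We absorb this motion into the complex structure of the domain.

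Otherwise we follow the Taubes–Floer gluing scheme with a finite-dimensional obstruction space. The form of the estimates is modelled on [FOOO]. The phase law (2) below is the nonlinear counterpart of the Kirchhoff laws for real-normalized differentials [GKN], and is related to the neck twist of [B, DF].

The results are local in the moduli space. We do not treat nodes with $T=Q=0$, degenerate orbits, or zero-action spirals over trajectories other than hyperbolic closed orbits. We make no claim about the Floer cohomology of [O1].

## 2. Statements

### Models

A *model* is a map $w_0(s,t)=\gamma(Qs+Tt+c)$ on $\mathbb R\times I$, where $\dot\gamma=R(\gamma)$, of one of the following types.

- **(a)** $I=S^1$, $\gamma$ is closed with minimal period $\ell$, $T\in\ell\mathbb Z\setminus\{0\}$, and $Q$ is arbitrary. The linearized time-$T$ flow on $\xi$ has no eigenvalue $1$.
- **(b)** $I=S^1$, $\gamma$ is closed with minimal period $\ell$, $T=0$, and $Q\ne0$. The orbit is hyperbolic: its linearized return map has no eigenvalue of modulus $1$.
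- **(c)** $I=[0,1]$, $Q=c=0$, $T\ne0$, and $\gamma(0),\gamma(T)\in\Lambda$. The linearized flow carries $T_{\gamma(0)}\Lambda$ to a complement of $T_{\gamma(T)}\Lambda$ in $\xi$.

Types (a) and (b) are called *closed*, and $c\in\mathbb R/\ell\mathbb Z$ is the *phase*. In type (b), fix a compact neighbourhood $N$ of $\gamma$ containing no other complete Reeb trajectory; it exists by hyperbolicity. An end is *asymptotic* to a model if their difference tends to zero in $C^1$ as $|s|\to\infty$.

**Theorem 1.** *Let $w:[0,\infty)\times S^1\to M$ be an instanton with precompact image, bounded gradient, finite energy, action $T$ and charge $Q$. Suppose either that $T\ne0$ and all $T$-periodic orbits are nondegenerate, or that $T=0\ne Q$ and $w$ has image in a neighbourhood $N$ as above. Then $w$ converges to a single model, exponentially and with all derivatives.*

### The moduli space

Let $\Sigma$ be a compact Riemann surface, possibly disconnected and with boundary, minus finitely many points. Fix holomorphic coordinates $[0,\infty)\times I$ or $(-\infty,0]\times I$ on its ends. Some ends are grouped in pairs $e=(e^-,e^+)$, called *necks*, with $e^-=[0,\infty)\times I$ and $e^+=(-\infty,0]\times I$. The other ends are *external*.

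A *broken instanton* is an instanton $w$ on $\Sigma$ that is asymptotic to a model on each end, with the same $(\gamma_e,T_e,Q_e)$ on $e^-$ and $e^+$. The phases $c_e^\pm$ are arbitrary. We fix:

- a broken instanton $w$, with the ends of type (b) chosen so that $w$ maps them into the interior of $N$;
- a compact set $K\subset M$ whose interior contains $\overline{w(\Sigma)}$, for example $K=M$ if $M$ is closed;
- a smooth finite-dimensional family of complex structures $j_\tau$ on $\Sigma$, with $j_0=j$ and $j_\tau=j$ on the ends.

A *plumbing parameter* is $g=(g_e)$, where each $g_e$ is $\infty$ or a pair $(L_e,\vartheta_e)\in(0,\infty)\times S^1$. For strips, $\vartheta_e=0$. When $g_e\neq\infty$, truncate both ends of $e$ to $|s|<L_e$. This gives an open set $\Sigma(g)\subset\Sigma$. Identifying $x\in e^-$ with $x-g_e\in e^+$ gives the glued surface $\Sigma_g$. On a glued neck $[0,L_e]\times I$ we use the coordinates of $e^-$.

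Let $\mathcal M$ be the set of triples $(g,\tau,w')$ such that:

- $w':\Sigma_g\to K$ is a $j_\tau$-instanton;
- on each remaining end, $w'$ is asymptotic to a model with the same $\gamma$ and $T$ as $w$;
- the two charges of each unglued neck agree;
- necks and ends of type (b) are mapped into $N$.

Charges and phases of closed ends are otherwise free. A sequence converges to $(g,\tau,w')$ if the parameters converge and the maps converge in $C^\infty_{\rm loc}(\Sigma(g))$. Here $g_e\to\infty$ means $L_e\to\infty$. This topology is metrizable. It imposes no gradient bound or Hofer energy bound in the necks.

The *phase jump* at a closed neck of charge $Q'_e$ is $Q'_eL_e+T_e\vartheta_e\in\mathbb R/\ell_e\mathbb Z$ if the neck is glued. If it is unglued, the phase jump is the phase on $e^+$ minus the phase on $e^-$.

Let $D$ be the linearization of $\Upsilon$ at $w$. It acts on variations of $\tau$ and on vector fields along $w$ that are tangent to $\Lambda$ at the boundary. These decay with a small exponential weight, up to a term $(qs+b)R$ on each closed end, where paired ends have the same $q$. Section 4 specifies the spaces and shows that $D$ is Fredholm. We call $w$ *regular* if $D$ is onto.

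### The gluing theorem

For large $L_*$ put $G=\prod_eG_e$, where $G_e=[L_*,\infty]$ in type (c), and
$$G_e=\{(L,\vartheta):L\ge L_*,\ Q_eL+T_e\vartheta\equiv c_e^+-c_e^-\bmod\ell_e\}\cup\{\infty\}\tag{1}$$
in the closed types. We stratify $G$ by the set of $e$ with $g_e=\infty$. Write $g^e$ for $g$ with $g_e$ replaced by $\infty$.

Let $V$ be a finite-dimensional ball. A function $f$ on $V\times G$ is *exponentially controlled* if it is smooth with bounded derivatives on each stratum and, for some $\mu>0$,
$$\big|\partial^k\big(f(v,g)-f(v,g^e)\big)\big|\le C_k\,e^{-\mu L_e}\qquad\text{for all }e\text{ and all }k\ge0.$$
Derivatives are taken in $v$ and in arclength along the curves $G_{e'}\setminus\{\infty\}$.

**Theorem 2.** *For every broken instanton $w$ there are $L_*$, a closed ball $V\subset\ker D$ about $0$, a space $E\cong\operatorname{coker}D$, and maps*
$$\kappa:V\times G\to E,\qquad \mathrm{Gl}:\kappa^{-1}(0)\to\mathcal M,$$
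*with $\kappa(0,\infty)=0$, $d_v\kappa(0,\infty)=0$ and $\mathrm{Gl}(0,\infty)=w$, such that:*

1. *$\mathrm{Gl}$ is a homeomorphism onto a neighbourhood of $w$. The neck $e$ is glued in $\mathrm{Gl}(v,g)$ exactly when $g_e\ne\infty$.*
2. *$\kappa$ is exponentially controlled. The parameter $\tau$, the charges and the phase jumps of $\mathrm{Gl}(v,g)$ are restrictions of exponentially controlled functions.*
3. *The plumbing parameter $\hat g$ of $\mathrm{Gl}(v,g)$ has $\hat L_e=L_e$ in types (a) and (c), and $\hat\vartheta_e=\vartheta_e$ in type (b).*
4. *If $w$ is regular, then $\mathrm{Gl}$ is defined on all of $V\times G$ and is a smooth family of instantons on each stratum.*

In particular, glued instantons converging to $w$ obey the *phase law*
$$Q'_e\hat L_e+T_e\hat\vartheta_e\longrightarrow c_e^+-c_e^-\pmod{\ell_e}.\tag{2}$$

In the coordinate $e^{-2\pi(L+i\vartheta)}$, a set $G_e$ of type (a) consists of $|T_e|/\ell_e$ logarithmic spirals. They are rays exactly when $Q_e=0$. A set $G_e$ of type (b) is a sequence of circles shrinking to a point: the length is quantized and the twist is free. So $\mathcal M$ is not locally connected at a regular broken instanton with a neck of type (b).

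For one neck of type (c) and regular $w$, Theorem 2 is the local, parametrized form of the gluing theorem of [O1]. We do not divide by automorphisms of the domain. Constraints on the charges, such as their vanishing, can be appended to $\kappa$ by part 2.

**Corollary 3.** *Suppose that $w$ is regular, that all necks have type (a), and that the neck charges, as functions on $V\times\{\infty\}$, form a submersion at $0$. Then every plumbing parameter $\hat g$ with all $\hat L_e$ finite and large is realized in $\mathcal M$, by instantons that tend to $w$ as $\min_e\hat L_e\to\infty$ and satisfy $Q'_e=Q_e+O(1/\hat L_e)$. If $Q_e=0$ and $T_e\hat\vartheta_e$ stays away from $c_e^+-c_e^-$ modulo $\ell_e$, then $|Q'_e|$ has exact order $1/\hat L_e$.*

Section 6 gives examples.

## 3. Analysis on a neck

Besides linear elliptic theory, we use one standard fact.

**Local estimates.** *A $C^1$ instanton is smooth. Instantons with values in a compact set and uniformly bounded gradient have uniformly bounded derivatives of every order on smaller domains.*

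Indeed, locally $w^*\lambda\circ j=df$. Then $(f,w)$ is pseudoholomorphic in $\mathbb R\times M$ with totally real boundary condition $\mathbb R\times\Lambda$, so [MS, Appendix B] applies.

### Tube coordinates

Fix a model and put $\alpha=Q\,ds+T\,dt$ and $\theta_0=Qs+Tt+c$. Choose a unitary frame of $\xi$ along $\gamma$, periodic in the closed types. Exponentiating it gives coordinates $(\theta,z)$, with $z\in(\mathbb R^{2n},\omega,J_0)$, in which $w_0=(\theta_0,0)$.

In the closed types $\theta\in\mathbb R/\ell\mathbb Z$. In type (c) the tube is only immersed. There we exponentiate using a connection for which $\Lambda$ is totally geodesic. The boundary conditions become $\theta=0$, $z\in\Lambda_0$ at $t=0$, and $\theta=T$, $z\in\Lambda_1$ at $t=1$, where $\Lambda_0,\Lambda_1$ are Lagrangian subspaces.

Along $\gamma$ we have $\lambda=d\theta$ and $d\lambda(\partial_\theta,\cdot)=0$. Hence
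$$\lambda=(1+O(|z|^2))\,d\theta+O(|z|)\,dz,\qquad dz(R)=B(\theta)z+O(|z|^2),$$
where $B(\theta)\in\mathfrak{sp}(2n)$ generates the linearized Reeb flow. For a map $\theta(s,t)$ set
$$\nabla z=dz-B(\theta)z\,d\theta,\qquad D_\theta z=\nabla_sz+J_0\nabla_tz .$$
The connection $\nabla$ preserves $\omega$. It is flat, because it is pulled back from a one-dimensional base.

Trivialize $\xi$ by $dz$. For maps of bounded gradient, the instanton equations take the form
$$D_\theta z=Z_1,\qquad\Delta\theta=\operatorname{div}Z_2,\qquad |Z_i|\le C|z|(|z|+|dz|),\tag{3}$$
where the $Z_i$ are smooth functions of $(\theta,z,d\theta,dz)$. In particular the linearization at $w_0$ is $D_{\theta_0}\oplus\Delta$.

From now on, sections over strips satisfy the boundary conditions above, or their linearizations.

**Lemma 4.** *There are $\varepsilon,C>0$ such that, if $|d\theta-\alpha|\le\varepsilon$ on $(a,b)\times I$, then*
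$$\|z\|_{H^1}\le C\|D_\theta z\|_{L^2}\tag{4}$$
*for all compactly supported $z$. On $\mathbb R\times I$ the operator $D_{\theta_0}:H^{k+1}\to H^k$ is invertible for every $k\ge0$, uniformly in the phase.*

*Proof.* Since $\nabla$ is flat and symplectic,
$$|D_\theta z|^2=|\nabla z|^2-2\omega(\nabla_sz,\nabla_tz),\qquad 2\omega(\nabla_sz,\nabla_tz)=\partial_s\,\omega(z,\nabla_tz)-\partial_t\,\omega(z,\nabla_sz).$$
On the boundary of a strip $\theta$ is constant and $z$ lies in a Lagrangian subspace, so $\omega(z,\nabla_sz)=0$ there. Therefore
$$\int\omega(\nabla_sz,\nabla_tz)=0,\qquad\|D_\theta z\|_{L^2}=\|\nabla z\|_{L^2}.\tag{5}$$

In types (a) and (c), nondegeneracy says that $\nabla_t$ is invertible on each slice $\{s\}\times I$. The inverse is uniformly bounded, by variation of constants. In type (b), $\theta$ is monotone on each line $t=\text{const}$, with speed comparable to $|Q|$. By hyperbolicity, $d/d\theta-B(\theta):H^1(\mathbb R)\to L^2(\mathbb R)$ is invertible. In all types we obtain $\|z\|_{L^2}\le C\|\nabla z\|_{L^2}$, and (4) follows.

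Thus $D_{\theta_0}:H^1\to L^2$ is injective with closed range. Suppose $\eta\in L^2$ satisfies $\int\omega(\eta,D_{\theta_0}z)=0$ for all $z$. By elliptic regularity $\eta$ lies in every $H^k$, and
$$\nabla_s\eta=\nabla_t(J_0\eta),$$
with $J_0\eta\in\Lambda_i$ on the boundary.

In types (a) and (c) put $z=\nabla_t^{-1}\eta$. Then $\nabla_t(\nabla_sz-J_0\eta)=0$, so $\nabla_sz=J_0\eta$. In type (b) put $z=\nabla_s^{-1}(J_0\eta)$. Then $\nabla_s(\nabla_tz-\eta)=0$, so $\nabla_tz=\eta$. In both cases $z\in H^1$, and (5) gives
$$0=\int\omega(J_0\eta,\eta)=-\|\eta\|_{L^2}^2 .$$
So $D_{\theta_0}$ is onto. Elliptic regularity gives the statement for all $k$. Uniformity follows because the phases form a compact set. ∎

**Lemma 5.** *There are $\varepsilon_0,\delta_0>0$ with the following property. Let $(\theta,z)$ be an instanton on $[a,b]\times I$, where one of $a,b$ may be infinite, and suppose*
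$$|z|+|dz|+|d\theta-\alpha|\le\varepsilon_0.\tag{6}$$
*Put $\rho=\min(s-a,b-s)$. Then there is a function $\theta_{\rm aff}=Q's+Tt+c'$ with*
$$|\partial^kz|+|\partial^k(\theta-\theta_{\rm aff})|\le C_k\,e^{-\delta_0\rho}\qquad(\rho\ge1,\ k\ge0).$$
*The constants do not depend on the instanton or on $a,b$. In type (c), $\theta_{\rm aff}=Tt$.*

*In the closed types, let $h(s)$ be the mean over $\{s\}\times S^1$ of a real lift of $\theta-Tt$. On a long finite neck, $Q's+c'$ may be taken to be the tangent line of $h$ at any point within a fixed distance of the midpoint.*

*Proof.* All derivatives are uniformly bounded on $\{\rho\ge1/2\}$ by the local estimates. We use Agmon's weighted argument. Fix $s_0$ and put $\psi=-2\delta_0\sqrt{1+(s-s_0)^2}$. For small $\delta_0$, applying (4) to $e^\psi f$ gives
$$\|e^\psi f\|_{H^1}\le C\|e^\psi D_\theta f\|_{L^2}$$
for compactly supported $f$.

Take $f=\chi z$, where $\chi(s)$ vanishes for $\rho\le1/2$ and equals $1$ for $\rho\ge1$. On an infinite end this is permitted by approximation, since $z$ and $dz$ are bounded. By (3) and (6), $|D_\theta z|\le C\varepsilon_0|z|$, and this term can be absorbed. The remaining term is supported in $\{\rho\le1\}$. Hence the $L^2$ norm of $z$ on a unit block at $s_0$ is $O(e^{-2\delta_0\rho(s_0)})$. Interpolation with the uniform derivative bounds gives the estimate for $z$.

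By (3), $\Delta\theta$ and its derivatives are now $O(e^{-2\delta_0\rho})$. Put $y=\theta-Tt-h(s)$ in the closed types, and $y=\theta-Tt$ in type (c). Then $y$ is bounded and has zero mean on circles, or zero boundary values. For compactly supported functions of this kind, the Poincaré inequality gives $\|f\|_{H^1}\le C\|\Delta f\|_{L^2}$. The same weighted argument bounds the $L^2$ norm of $y$ on a unit block at $s_0$ by
$$C\|e^{\psi}e^{-2\delta_0\rho}\|_{L^2}\le Ce^{-3\delta_0\rho(s_0)/2}.$$
Interpolation gives the estimate for $y$.

Finally, $h''=O(e^{-2\delta_0\rho})$ with all derivatives. Integrate twice, from the chosen point or from infinity. ∎

We also require $\varepsilon_0<\ell/10$ in the closed types and $\varepsilon_0<|Q|/2$ in type (b).

The next lemma produces hypothesis (6). It plays the role of the theorem on cylinders of small area in [HWZ], but needs no Hofer energy bound. Write $\operatorname{def}(w)=|dw-R(w)\otimes\alpha|$.

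**Lemma 6.** *Let $w_\nu:[a_\nu,b_\nu]\times I\to K$ be instantons, with $b_\nu-a_\nu\ge2$.*

*(i) If the intervals are finite and $\operatorname{def}(w_\nu)\to0$ uniformly on $\{\rho\le1\}$, then $\operatorname{def}(w_\nu)\to0$ uniformly everywhere.*

*(ii) Suppose $\operatorname{def}(w_\nu)\to0$ uniformly; one endpoint may be infinite. In types (a) and (c), suppose that each $w_\nu$ has a slice at $C^0$-distance $o(1)$ from a slice of a model over $\gamma$. In type (b), suppose the images lie in $N$. Then for any $\rho_\nu\to\infty$, the left side of (6) tends to zero uniformly on $\{\rho\ge\rho_\nu\}$.*

*Proof.* (i) Write $w_\nu^*\lambda-\alpha=f_1\,ds+f_2\,dt$ and $F=f_1-if_2$. Let $\sigma=|\pi\partial_sw_\nu|^2=|\pi\partial_tw_\nu|^2$ be the energy density. The equations give
$$\partial_sf_1+\partial_tf_2=0,\qquad\partial_sf_2-\partial_tf_1=\sigma,$$
that is, $(\partial_s+i\partial_t)F=-i\sigma$. By Stokes' theorem, $\int\sigma\to0$.

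On the cylinder, $\partial_s+i\partial_t$ has the fundamental solution $\Gamma(\zeta)=\frac12\coth\pi\zeta$, and $|\Gamma(\zeta)|\le C(1+\operatorname{dist}(\zeta,0)^{-1})$. Extend $\sigma$ by zero. Then $F+i\Gamma*\sigma$ is holomorphic on the neck. On the two end circles,
$$|\Gamma*\sigma|\le C\Big(\int\sigma+\sup_{\rho\le1}\sigma\Big)\to0 .$$
By the maximum principle, $F+i\Gamma*\sigma\to0$ uniformly. On a strip, $f_1$ vanishes on the boundary. We reflect $f_1$ oddly and $f_2,\sigma$ evenly, and argue on the doubled cylinder.

The integral of $|\Gamma|$ over any disc of radius $r\le1$ is at most $Cr$. Since $\operatorname{def}(w_\nu)\le|F|+\sqrt{2\sigma}$, it follows that
$$\int_{B_r}\operatorname{def}(w_\nu)\le o(1)\,r\tag{7}$$
uniformly over all such discs, intersected with the domain.

Suppose $S_\nu=\max|dw_\nu|\to\infty$ along a subsequence. The maximum is then attained where $\rho>1$. Rescale the disc of radius $1/S_\nu$ about that point to unit size. The rescaled maps have gradient at most $1$, with equality at the centre. By (7), their gradients tend to zero in $L^1$. This contradicts the local $C^2$ estimates.

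So the gradients are bounded, and $\operatorname{def}(w_\nu)$ is uniformly Lipschitz on $\{\rho\ge1/2\}$. Now (7) proves (i).

(ii) In types (a) and (c), Arzelà–Ascoli shows that all slices approach the set of solutions of $\dot x=TR(x)$ with the given periodic or boundary condition. By nondegeneracy, the slices of models over $\gamma$ form an isolated compact subset of this set. One slice is near this subset, so by continuity in $s$ all slices are.

In type (b), take points $x_\nu$ with $\rho(x_\nu)\to\infty$. The curves $s\mapsto w_\nu(x_\nu+(s,0))$ subconverge to a complete Reeb trajectory in $N$, which must be $\gamma$.

In all types $z\to0$ uniformly. Together with $\operatorname{def}(w_\nu)\to0$, this proves (ii). ∎

*Proof of Theorem 1.* As in [OW1], any limit of translates of $w$ has $\pi\,dw=0$. For such a limit, $w^*\lambda$ is a bounded harmonic form on $\mathbb R\times S^1$, so it equals $\alpha$. Hence $\operatorname{def}(w)\to0$ as $s\to\infty$. If $T\ne0$, one such limit supplies the orbit $\gamma$. Apply Lemma 6(ii) to the restrictions of $w$ to $[\nu,\infty)\times S^1$, and then apply Lemma 5. ∎

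## 4. Construction of the chart

Choose $\varepsilon_0,\delta_0$ valid for all ends of $w$. By Lemma 5, $w-w_0=O(e^{-\delta_0|s|})$ with all derivatives on each end. Move the ends outward so that, on them, $w$ satisfies (6) with $\varepsilon_0/2$ and $|\theta-\theta_0|\le\varepsilon_0/2$. This only shifts the lengths and phases. We omit the index $e$ when discussing a single neck.

### 4.1. Putting the charge into the complex structure

Let $p=(\tau,q,b)$ range over a finite-dimensional space $\mathcal P$. There is one number $q$ for each closed neck and each closed external end, and one number $b$ for each closed end.

On a closed end put $X=\partial_t/T$ in type (a) and $X=\partial_s/Q$ in type (b), so that $\alpha(X)=1$. Choose a cutoff $\chi$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. Define
$$\Psi_p(x)=x+\chi(|s|)\,(qs+b)\,X$$
on the closed ends, and $\Psi_p=\mathrm{id}$ elsewhere. For small $p$ this is a diffeomorphism of $\Sigma$. For $|s|\ge1$,
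$$\theta_0\circ\Psi_p=(Q+q)s+Tt+c+b.\tag{8}$$

Put $j_p=(\Psi_p)_*j_\tau$ and $A_q=\mathrm{id}+qX\otimes ds$. For $|s|\ge2$, $j_p$ is the constant structure $A_qjA_q^{-1}$. It is the same on both ends of a neck. So $j_p$ defines a complex structure on $\Sigma_g$, using $e^-$ on the first half of the neck and $e^+$ on the second.

For $g\in G$ define $\hat g$ by
$$A_q\hat g_e=g_e+(b^+-b^-)X\tag{9}$$
on glued closed necks, and by $\hat g_e=g_e$ otherwise. Equation (9) says that the affine maps $A_qx+b^\pm X$ on the two ends are compatible with the identifications. Hence $\Psi_p$ induces a biholomorphism
$$\Psi:(\Sigma_{\hat g},j_\tau)\to(\Sigma_g,j_p).$$
Explicitly,
$$\text{(a)}\ \ \hat L=L,\ \ \hat\vartheta=\vartheta+\frac{b^+-b^--qL}{T};\qquad\text{(b)}\ \ \hat L=\frac{QL+b^+-b^-}{Q+q},\ \ \hat\vartheta=\vartheta.\tag{10}$$
Applying $\alpha$ to (9) shows that the congruence in (1) is equivalent to
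$$(Q+q)\hat L+T\hat\vartheta\equiv(c^++b^+)-(c^-+b^-)\pmod\ell.\tag{11}$$

We will solve the equation on $(\Sigma_g,j_p)$, where the model does not depend on $p$. The key point is that *$w_0$ is an instanton for every constant complex structure*, because $\pi\,dw_0=0$ and $w_0^*\lambda=\alpha$ is constant.

### 4.2. The equation

On $\Sigma_g$ put $\rho=|s|$ on the ends, $\rho=\min(s,L-s)$ on the glued necks, and $\rho=0$ elsewhere. By (1), the two models on a glued neck agree.

Define $w_g$ by multiplying $w-w_0$, in tube coordinates, by a cutoff that is $1$ for $\rho\le L/2-3$ and $0$ for $\rho\ge L/2-2$. Elsewhere put $w_g=w$. The boundary conditions are linear in the tube, so $w_g$ satisfies them.

Fix a small $\delta\in(0,\delta_0/2]$. Let $H^k_\delta$ be the Sobolev space with weight $e^{\delta\rho}$, and put
$$\mathcal X_g=\{u\in H^3_\delta(w_g^*TM):u|_{\partial}\in T\Lambda\},\qquad\mathcal Y_g=H^2_\delta(T^{*0,1}\otimes w_g^*\xi)\oplus H^1_\delta(\textstyle\bigwedge^2T^*).$$

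Choose exponential maps $\operatorname{Exp}_x$, depending smoothly on the domain point $x$, that equal addition in tube coordinates on the ends and necks, and that send $T\Lambda$ to $\Lambda$ at boundary points. To obtain them, patch connections for which $\Lambda$ is totally geodesic, using a partition of unity in $x$. Define
$$F_g(p,u)=\Upsilon_{j_p}(\operatorname{Exp}u)\in\mathcal Y_g.$$
On ends and necks we identify the target bundles as in (3): evaluate the first component on $\partial_s$ and apply $dz$, and divide the second by $-ds\wedge dt$. We extend these identifications smoothly over the compact part, independently of $g$.

Locally the two components of $F_g$ have the forms
$$f_1(x,p,u)+f_2(x,p,u)\,du,\qquad f_3(x,p,u,du)+f_4(x,p,u)\,\partial^2u .$$
For small $(p,u,du)$, the $f_i$ have all derivatives bounded uniformly in $x$ and $g$. By the key point above,
$$F_g(p,0)=O(e^{-\delta_0\rho})\quad\text{with all derivatives in }x\text{ and }p.\tag{12}$$
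On unit blocks, $H^3\subset C^1$, $H^2$ is an algebra, and $H^2\cdot H^1\subset H^1$. The weight is at least $1$. It follows that $F_g$ is smooth on a ball of fixed radius in $\mathcal P\oplus\mathcal X_g$, with each derivative bounded uniformly in $g$. The error of $w_g$ is supported in the cutoff regions, so
$$\|F_g(0,0)\|\le C\sum_ee^{-(\delta_0-\delta)L_e/2}.\tag{13}$$

The operator of Section 2 is $D=dF_\infty(0,0)$. Indeed, $\Upsilon$ is natural under diffeomorphisms of the domain, and by (8) the $(q,b)$-derivative of $w\circ\Psi_p$ is $(qs+b)R$ plus a decaying field.

**$D$ is Fredholm.** In the splitting $TM=\xi\oplus\mathbb RR$, its leading part is the direct sum of a Cauchy–Riemann operator with totally real boundary conditions and the Laplacian with Dirichlet conditions. On each end its coefficients converge to those of $D_{\theta_0}\oplus\Delta$.

This limit operator is invertible on $\mathbb R\times I$ with weight $e^{\pm\delta s}$. For $D_{\theta_0}$ this follows from Lemma 4, since conjugation by the weight is an $O(\delta)$ perturbation. For $\Delta$ it follows by Fourier expansion. Patching these inverses with a local elliptic parametrix proves the claim.

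Choose a complement $E$ to $\operatorname{im}D$ spanned by smooth compactly supported sections. Choose a bounded projection $\Pi:\mathcal P\oplus\mathcal X_\infty\to\ker D$ that depends on $u$ only through its restriction to a compact set. For large $L_*$, both $E$ and $\Pi$ make sense on every $\Sigma_g$.

On a glued closed neck, let $\bar u(s)$ be the circle mean of the $\theta$-component of $u$, and put
$$m_e(u)=e^{\delta L/2}\big(\bar u(L/2),\ \bar u'(L/2)\big)\in\mathbb R^2.$$
These functionals are uniformly bounded on $\mathcal X_g$. For $y=(p,u,\eta)\in\mathcal P\oplus\mathcal X_g\oplus E$, define
$$\mathcal F_g(y)=\big(F_g(p,u)-\eta,\ \Pi(p,u),\ (m_e(u))_e\big),\qquad\mathbf D_g=d\mathcal F_g(0).$$
By construction, $\mathbf D_\infty$ is invertible.

### 4.3. Uniform invertibility

**Lemma 7.** *If $L_*$ is large, then $\mathbf D_g$ is invertible for all $g\in G$, with uniformly bounded inverse.*

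*Proof.* For a glued neck $e$, put $\sigma=s-L/2$. Consider $\mathbf D_e=(D_{\theta_0},\Delta,m_e)$ on the whole of $\mathbb R\times I$, with weight $e^{\delta L/2}e^{-\delta|\sigma|}$. This equals $e^{\delta\rho}$ on the neck. In type (c), omit $m_e$.

We claim that $\mathbf D_e$ has a uniformly bounded inverse. For $D_{\theta_0}$, and for $\Delta$ on functions with zero circle means or zero boundary values, this follows from the unweighted case by conjugating with a smoothed weight. For the circle mean, the unique solution of $\bar u''=f$ with given data at $\sigma=0$ is
$$\bar u(\sigma)=\bar u(0)+\sigma\bar u'(0)+\int_0^\sigma(\sigma-\sigma')f(\sigma')\,d\sigma' .$$
Young's inequality on each half-line bounds it in the weighted norm. This proves the claim.

Choose functions with $\beta_\infty^2+\sum_e\beta_e^2=1$, the sum running over the glued necks, as follows. The function $\beta_e$ is supported in the neck $e$, vanishes for $\rho\le L_e/8$, and equals $1$ for $\rho\ge L_e/4$. All derivatives of these functions are $O(1/L_*)$.

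Extend multiplication by these functions to the finite-dimensional summands. Let $\beta_\infty$ be the identity on $\mathcal P$, $E$ and $\ker D$, and zero on the copies of $\mathbb R^2$. Let $\beta_e$ be the identity on its own copy of $\mathbb R^2$ and zero on the other summands. Each $\beta_i$ then maps in both directions between the spaces for $\mathbf D_g$ and those for $\mathbf D_i$, with uniformly bounded norm, and $\sum_i\beta_i^2=\mathrm{id}$.

We have
$$\|\mathbf D_g\beta_i-\beta_i\mathbf D_i\|+\|\beta_i\mathbf D_g-\mathbf D_i\beta_i\|\le C/L_* .$$
Indeed, these differences contain only three kinds of terms.

- Derivatives of the cutoffs are $O(1/L_*)$.
- The $u$-derivative of $F_g$ agrees with that of $F_\infty$ on $\operatorname{supp}\beta_\infty$. On $\operatorname{supp}\beta_e$ its coefficients differ from those of the model by $O(e^{-\delta_0L_e/8})$.
- The $p$-derivatives, restricted to $\{\rho\ge L_e/8\}$, have weighted norm $O(e^{-(\delta_0-\delta)L_e/8})$ by (12).

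So $S=\sum_i\beta_i\mathbf D_i^{-1}\beta_i$ is uniformly bounded, and both $\mathbf D_gS$ and $S\mathbf D_g$ equal $\mathrm{id}+O(1/L_*)$. ∎

We now apply the quantitative inverse function theorem, using Lemma 7, (13) and the uniform bound on second derivatives. There is $r_0>0$, independent of $g$, such that on the ball $\|y\|\le r_0$ the derivative of $\mathcal F_g$ has a uniformly bounded inverse and
$$\|y-y'\|\le C\|\mathcal F_g(y)-\mathcal F_g(y')\|.\tag{14}$$
For $V$ small and $L_*$ large, the equation
$$\mathcal F_g(y)=(0,v,0)\tag{15}$$
has a unique solution $y(v,g)=(p,u,\eta)$ in this ball. By shrinking $V$ and increasing $L_*$, we make its norm as small as we wish. Define
$$\kappa(v,g)=\eta,\qquad\mathrm{Gl}(v,g)=\big(\hat g,\ \tau,\ (\operatorname{Exp}u)\circ\Psi\big).$$

The map $(\operatorname{Exp}u)\circ\Psi$ satisfies (6) on all ends and necks, and it respects the constraints given by $K$ and $N$. By (8), it is asymptotic on each remaining closed end to the model with charge $Q+q$ and phase $c+b$. If $\kappa(v,g)=0$, it is an instanton, so $\mathrm{Gl}(v,g)\in\mathcal M$.

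Clearly $y(0,\infty)=0$. Differentiating (15) and using $E\cap\operatorname{im}D=0$ gives $d_v\kappa(0,\infty)=0$. Part 3 of Theorem 2 is (10).

### 4.4. Dependence on the parameters

**Smoothness on strata.** The curve $G_e\setminus\{\infty\}$ is parallel to a constant unit vector $Y$ with $\alpha(Y)=0$. Choose a function $\chi_1$ equal to $0$ on $(-\infty,-1]$, to $1/2$ near $0$, and to $1$ on $[1,\infty)$. For small $r$, the formula
$$\varphi_r(x)=x+r\chi_1(s-L/2)\,Y$$
on the neck extends by the identity to a diffeomorphism $\Sigma_g\to\Sigma_{g+rY}$.

This map preserves $\theta_0$. Near the middle circle it is a translation onto the new middle circle, so it preserves the condition $m_e=0$. Pull back equation (15) by these maps, for all glued necks at once. The result is an equation on the fixed spaces of $\Sigma_g$. It has the local form described in §4.2, with $r$ as a further parameter, and (12) holds also for $r$-derivatives.

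The implicit function theorem and uniqueness show that the pulled-back solution is smooth in $(v,r)$, with all derivatives bounded uniformly in $g$. When $E=0$, elliptic regularity for the differentiated equations makes the maps jointly smooth in the parameters and the domain point. This proves part 4.

**Comparison with an unglued neck.** Let $y(v,g^e)=(p,u,\eta)$. On the two ends of $e$, beyond the support of $E$, Lemma 5 applies to $(\operatorname{Exp}u)\circ\Psi$. The map $\Psi$ distorts $s$ by a factor close to $1$. Hence $u=O(e^{-3\delta_0\rho/4})$ there, with all derivatives.

Multiply $u$ by the cutoff used to define $w_g$. This gives an element $y^\flat$ on $\Sigma_g$ that satisfies (15) outside the two cutoff regions. The weighted error is at most
$$Ce^{(\delta-3\delta_0/4)L_e/2}\le Ce^{-\delta_0L_e/8}.$$
By (14),
$$\|y(v,g)-y^\flat\|\le Ce^{-\delta_0L_e/8}.\tag{16}$$
On parameter boxes of fixed size we have $\|f\|_{C^k}\le C\|f\|_{C^0}^{1/2}\|f\|_{C^{2k}}^{1/2}$. So (16) and the uniform derivative bounds show that $p=(\tau,q,b)$ and $\kappa$ are exponentially controlled.

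**Charges and phase jumps.** On a glued closed neck, the charge is
$$Q'=-\int_{s=L/2}(\operatorname{Exp}u)^*\lambda\circ j_p .$$
We use this formula on all of $V\times G$. The difference $Q'-Q-q$ is a smooth function of $p$ and of the restriction of $u$ to the middle unit block. It vanishes when that restriction is zero. Restriction to this block has norm $O(e^{-\delta L/2})$, so $Q'-Q-q=O(e^{-\delta L/2})$ with all parameter derivatives.

By (11), the phase jump is
$$c^+-c^-+b^+-b^-+(Q'-Q-q)\hat L .$$
The last term is $O(Le^{-\delta L/2})$ with all derivatives. Both it and $Q'$ are uniformly Lipschitz in $y$, so (16) controls their change when another neck is unglued. Interpolating again proves part 2.

Finally, smoothness on strata, (16) and the local estimates show that $\mathrm{Gl}$ is continuous.

## 5. The chart covers a neighbourhood exactly once

### Injectivity

Let $(\hat g,\tau,w')=\mathrm{Gl}(v,g)$. We recover $(v,g)$ from this triple. On the remaining closed ends, $q$ and $b$ are determined by the asymptotics. On strips, $g_e=\hat g_e$.

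On a glued closed neck, fix a real representative of $c^-$. Let $h$ be the function of Lemma 5 for $w'$, with the lift chosen so that $|h(0)-c^-|<\ell/2$. Let $s_*$ label the circle that $\Psi$ maps to $\{s=L/2\}$. By (8), the condition $m_e(u)=0$ says:
$$\text{the tangent line of }h\text{ at }s_*\text{ is }(Q+q)s+c^-+b^-.\tag{17}$$

The point $s_*$ can be read off from the triple.

- In type (a), $s_*=\hat L/2$.
- In type (b), $L$ is the unique number with
$$c^-+QL\equiv c^+\pmod\ell,\qquad|h(\hat L)-c^--QL|<\ell/2.\tag{18}$$
The function $h$ is strictly monotone by (6), and $s_*$ is the unique solution of
$$h(s_*)=c^-+QL/2.\tag{19}$$

Now (17) determines $q$ and $b^-$. Then (11) determines the small number $b^+$, and (9) determines $g_e$. This recovers $p$ and $g$, hence $\Psi$ and $u$, and finally $v=\Pi(p,u)$.

So $\mathrm{Gl}$ is a continuous injection of the compact space $\kappa^{-1}(0)$ into a metrizable space. It is therefore a homeomorphism onto its image.

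### Surjectivity

Let $(\hat g_\nu,\tau_\nu,w_\nu)\to w$ in $\mathcal M$. We show that these elements lie in the image for large $\nu$. We may assume that the set of glued necks does not depend on $\nu$.

**Step 1: condition (6) holds on all necks and ends.** Choose $\rho_\nu\to\infty$ so slowly that $w_\nu-w\to0$ in $C^1$ on $\{\rho\le2\rho_\nu\}$. On a glued neck, Lemma 6(i) applies to the piece $\{\rho\ge\rho_\nu\}$.

On an infinite end, the charge of $w_\nu$ converges to that of $w$, because it can be computed on a fixed circle. Choose $\rho'_\nu>\rho_\nu+2$ so large that $w_\nu$ is within $1/\nu$ of its own model in $C^1$ for $\rho\ge\rho'_\nu-1$. Apply Lemma 6(i) to $\{\rho_\nu\le\rho\le\rho'_\nu\}$.

In all cases $\operatorname{def}(w_\nu)\to0$ uniformly on $\{\rho\ge\rho_\nu\}$. Lemma 6(ii) gives (6) on $\{\rho\ge2\rho_\nu\}$. On the rest of the ends and necks, (6) holds by closeness to $w$.

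**Step 2: choice of parameters.** On a glued closed neck define $s_*$ as above: it is $\hat L/2$ in type (a), and is given by (18) and (19) in type (b). In type (b), Lemma 5 shows that $h$ is within a bounded distance of an affine function whose slope is bounded away from zero. Hence $L\to\infty$ and $s_*=\hat L/2+O(1)$.

Let $\theta_{{\rm aff},\nu}$ be the affine function of Lemma 5, taken tangent at $s_*$ on glued closed necks. On every neck and end,
$$\big|\partial^k\big(w_\nu-(\theta_{{\rm aff},\nu},0)\big)\big|\le C_ke^{-\delta_0\rho}\qquad(\rho\ge1).\tag{20}$$

Write $\theta_{{\rm aff},\nu}$ in the coordinates of any one closed end. Its slope is bounded and its phase lies in a circle. By (20), any subsequential limit is asymptotic to the $\theta$-component of $w$, so it equals $\theta_0$. Thus on each closed end
$$\theta_{{\rm aff},\nu}\equiv(Q+q_\nu)s+Tt+c+b_\nu\pmod\ell,\qquad q_\nu\to0,\quad b_\nu\to0 .$$
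Paired ends have the same $q_\nu$. This defines $p_\nu=(\tau_\nu,q_\nu,b_\nu)\to0$.

On a glued closed neck the two expressions describe the same function, so (11) holds. Define $g_\nu$ by (9). Then $g_\nu\in G$ for large $\nu$.

In type (b) we must check that the length $L'$ defined by (9) is the number $L$ chosen in (18). We have
$$c^-+QL'=\theta_{{\rm aff},\nu}(\hat L)-b^+_\nu .$$
By (20), $\theta_\nu-\theta_{{\rm aff},\nu}$ converges locally on $e^+$ to the corresponding difference for $w$, which is at most $\varepsilon_0/2$. So $c^-+QL'$ is within $\varepsilon_0$ of $h(\hat L)$ for large $\nu$. Thus $L'$ satisfies (18), and $L'=L$.

**Step 3: convergence in the weighted norm.** Write $w_\nu\circ\Psi^{-1}=\operatorname{Exp}u_\nu$ along $w_{g_\nu}$. For $\rho\ge2$, equation (8) gives
$$u_\nu=\big(w_\nu-(\theta_{{\rm aff},\nu},0)\big)\circ\Psi^{-1}-(w_{g_\nu}-w_0).$$
By (20), $u_\nu=O(e^{-3\delta_0\rho/4})$ with three derivatives, uniformly in $\nu$. Also $u_\nu\to0$ in $C^\infty$ on each set $\{\rho\le\text{const}\}$. Since $\delta<3\delta_0/4$, it follows that $\|u_\nu\|_{H^3_\delta}\to0$.

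The map $\Psi$ sends the circle at $s_*$ to the middle circle. In type (a) this is immediate, and in type (b) it follows from (8) and (19). So tangency at $s_*$ gives $m_e(u_\nu)=0$.

Therefore $(p_\nu,u_\nu,0)$ tends to zero and solves (15) with $v_\nu=\Pi(p_\nu,u_\nu)\to0$. By uniqueness it equals $y(v_\nu,g_\nu)$. Hence $\kappa(v_\nu,g_\nu)=0$ and $\mathrm{Gl}(v_\nu,g_\nu)=(\hat g_\nu,\tau_\nu,w_\nu)$. This proves part 1 and completes the proof of Theorem 2. ∎

## 6. Prescribed twists and examples

*Proof of Corollary 3.* Choose $g\in G$ with $L_e=\hat L_e$, and let $a_e\in[0,1)$ represent $\vartheta_e-\hat\vartheta_e$. By (10), it suffices to solve
$$q_e(v,g)-\frac{b_e^+(v,g)-b_e^-(v,g)+T_ea_e}{L_e}=0\qquad\text{for all }e.$$
As $\min_eL_e\to\infty$, the left side converges in $C^1(V)$ to $(q_e(v,\infty))_e$. This map vanishes at $0$ and is a submersion there. So there are solutions $v\to0$.

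They satisfy $q_e=O(1/L_e)$, and $Q'_e=Q_e+q_e+O(e^{-\delta L_e/2})$. The lower bound in the last assertion follows from (2). ∎

**Holomorphic curves in the symplectization.** Let $\Lambda=\emptyset$. Suppose that each component of $w$ is the projection of a Fredholm regular finite-energy holomorphic curve in $\mathbb R\times M$ and has an external end. Take $j_\tau$ to be a Teichmüller slice.

The linearization of $\Upsilon$ is obtained from the linearized Cauchy–Riemann operator by applying $d$ to the component $w^*\lambda\circ j-df$. So already with $q=0$, the image of $D$ contains every pair whose two-form has integral zero on each component. By Stokes' theorem, varying the charges changes these integrals by the net charge of each component. The external charges can cancel any such integrals, whatever the neck charges are.

Hence $w$ is regular and satisfies the hypotheses of Corollary 3. By (2), necks of vanishing charge occur only near $|T_e|/\ell_e$ twist angles. Charged necks realize all the others.

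**Large charges.** Suppose the Reeb flow $\phi^t$ preserves $J$, as on an irrational ellipsoid with torus-invariant $J$. Let $w$ be the projection of a finite-energy holomorphic curve without boundary. Let $h$ be a real harmonic function with logarithmic poles at its punctures, and put $w^h(x)=\phi^{h(x)}(w(x))$. Then
$$\pi\,dw^h=d\phi^h\,\pi\,dw,\qquad(w^h)^*\lambda=w^*\lambda+dh .$$
So $w^h$ is an instanton with the same energy and actions as $w$. Its charges can be any numbers whose signed sum vanishes on each component.

**Zero-action spirals.** Two copies of a model of type (b), paired along one neck, form a regular broken instanton. Indeed, $D_{\theta_0}$ is invertible by Lemma 4, and $\Delta$ is onto because affine asymptotics are allowed at the external ends. So the quantized neck lengths described after Theorem 2 occur over every hyperbolic closed Reeb orbit.
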